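\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\sign}{sign}
\newcommand{\intdom}{\operatorname{int}\operatorname{dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The proximal-projection method]{Weak uniform convexity and the
proximal-projection method}
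\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bregman distance, Bregman projection, $D_f$-coercive operator,
Legendre function, Opial's Lemma, paramonotone operator, proximal point
method, proximal-projection method, weak uniform convexity}

\begin{abstract}
The convergence theorem of Butnariu and Kassay for the proximal-projection
method needs a Legendre function $f$ which is uniformly convex on bounded
sets, and is therefore confined to superreflexive spaces. We determine how
much convexity the method really needs. Let $f$ and $f^*$ be bounded, and $f$
uniformly G\^ateaux differentiable, on bounded sets. Then the weak
accumulation points of the method are solutions, for all $D_f$-coercive
operators and all constraints, if and only if $f$ is weakly uniformly convex
on bounded sets. No closedness or nonexpansivity of the operator is required.
For resolvents of paramonotone operators the equivalence holds without the
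smoothness assumption. Every separable reflexive space carries a suitable $f$.
For the proximal point method, either of the two conditions on $f$ suffices
alone. Two examples show that these hypotheses cannot simply be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real reflexive Banach space, let $f:X\to(-\infty,+\infty]$ be a
Legendre function \cite{BBC01}, and put $U=\intdom f$. Then $f$ is strictly
convex on $U$, the conjugate $f^*$ is Legendre, and $\nabla f$ is a
norm-to-weak continuous bijection of $U$ onto $\intdom f^*$ with inverse
$\nabla f^*$. The Bregman distance
$D_f(y,x)=f(y)-f(x)-\ip{\nabla f(x)}{y-x}$ satisfies
\begin{equation}\label{three}
D_f(y,x)-D_f(y,u)=D_f(u,x)+\ip{\nabla f(x)-\nabla f(u)}{u-y}.
\end{equation}
If $x\in U$ and a closed convex set $E$ meets $U$, then $D_f(\cdot,x)$ has a
unique minimizer $p=\proj_Ex$ over $E$. It is the point of $E\cap U$ at which
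$\nabla f(x)-\nabla f(p)$ lies in the normal cone $N_E(p)$
\cite[Lemma 2.1]{BK}. Hence
\begin{equation}\label{pyth}
D_f(y,p)+D_f(p,x)\le D_f(y,x),\qquad y\in E,
\end{equation}
with equality if $E$ is a cone with vertex $y$, in particular if $E$ is affine.

\begin{problem}\label{prob}
For an operator $A:X\to2^{X^*}$ and a closed convex set $C\subseteq X$, find
$x\in C$ with $0\in Ax$.
\end{problem}

The \emph{proximal-projection method} of Butnariu and Kassay \cite{BK} works
with outer approximations $C_k$ of $C$. It starts at
$x^0\in C_0\cap\dom A\cap U$ and sets
\begin{equation}\label{alg}
\zeta^k\in Ax^k,\qquad u^k=\nabla f^*(\nabla f(x^k)-\zeta^k),\qquad
x^{k+1}=\proj_{C_{k+1}\cap\dom A}u^k .
\end{equation}
We call the data $(A,C,\{C_k\})$ \emph{admissible} if they satisfy the
following conditions, which are those of \cite{BK}.

\begin{assumption}\label{ass}
(A1) The sets $C_k$ and $C_k\cap\dom A$ are closed and convex,
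$C\subseteq C_k$, and $C$ contains the weak limit of every weakly convergent
sequence $y^j\in C_{k_j}$ with $k_j\to\infty$.

(A2) $C\cap\dom A\subseteq U$ and $(\nabla f-A)(C_k)\subseteq\intdom f^*$ for
all $k$.

(A3) Problem \ref{prob} has a solution, and $A$ is \emph{$D_f$-coercive} on
$Q=\bigcup_kC_k$. The latter means that the set
\[
G=\{(\nabla f^*(\nabla f(x)-\zeta),\zeta):x\in Q\cap U,\ \zeta\in Ax\}
\]
is monotone.
\end{assumption}

The basic example is $A[B]=\nabla f-\nabla f\circ B_f$, where $B$ is monotone
and $B_f=(\nabla f+B)^{-1}\circ\nabla f$ is its resolvent. In this case
$u^k=B_fx^k$, $G\subseteq\Graph B$, and $A[B]$ has the same zeros in $U$ as $B$.

The main result of \cite{BK}, Theorem 4.1 there, assumes that $f$ is uniformly
convex on bounded subsets of $U$, that $\nabla f^*$ is bounded on bounded
subsets of $\nabla f(\dom A)$, and that one of the following holds:
\begin{itemize}
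\item[($\alpha$)] $\nabla f$ is uniformly continuous on bounded subsets of $U$
and $\Graph A$ is sequentially weakly-strongly closed;
\item[($\beta$)] $\nabla f$ is bounded on bounded subsets of $U$,
$C\subseteq\dom A$, and $A^f=\nabla f^*\circ(\nabla f-A)$ is
\emph{$D_f$-nonexpansive}: for each $x\in\dom A^f$ there is $v\in A^fx$ with
$D_f(u,v)\le D_f(y,x)$ for all $(y,u)\in\Graph A^f$.
\end{itemize}
Its conclusion is that every weak accumulation point of $\{x^k\}$ is a
solution. The whole sequence converges weakly if the solution is unique or
$\nabla f$ is weakly sequentially continuous.

Later work relaxed the conditions on the operator. Reich and Sabach \cite{RS}
showed that Bregman firmly nonexpansive maps automatically have the required
closedness when $f$ is bounded and uniformly Fr\'echet differentiable on
bounded sets; see \cite{KRS,MRS} for the resulting algorithms. For
$f=\frac12\|\cdot\|^2$, Kohsaka and Takahashi \cite{KT} needed only a
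uniformly G\^ateaux differentiable norm for this closedness, and proved weak
convergence theorems in uniformly convex spaces. These convergence theorems,
like the earlier ones for general monotone operators in \cite{BBC03,BS}, pass
from $D_f(u^k,x^k)\to0$ to $\|u^k-x^k\|\to0$. The property used, called
sequential consistency, amounts to uniform convexity on bounded sets
\cite[Theorem 2.10]{BR}, and a function of that kind exists only when $X$ is
superreflexive \cite{BGHV}. The splitting theorem of B\`ui and Combettes
\cite{BC} is stated in any reflexive space, but there the property that weak
accumulation points are zeros enters as a hypothesis (``focusing''), to be
verified case by case.

Our purpose is to find the exact amount of convexity that \eqref{alg} needs.
Section 2 introduces two weak forms of sequential consistency. When $f$ and
$f^*$ are bounded on bounded sets, they are weak uniform convexity and uniform
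G\^ateaux differentiability of $f$ on bounded sets. Theorem \ref{main} shows
that together they give the conclusion of \cite[Theorem 4.1]{BK}, with no
closedness or nonexpansivity of the operator. The first one suffices alone for
$A=A[B]$ with $B$ paramonotone, and either one suffices alone for the proximal
point method (Theorem \ref{ppa}). In particular, the method works in every
separable reflexive space, and for a finite supercoercive $f$ the weak
sequential continuity of $\nabla f$ makes all other hypotheses on $f$
superfluous.

Theorem \ref{converse} is the converse. For \emph{every} $f$ which is bounded
on bounded sets together with $f^*$ and is not weakly uniformly convex there,
the method fails on a problem with a single linear equation. Proposition
\ref{opial} shows that the two conditions together are exactly what Opial's
Lemma requires. Section 5 contains two examples in Hilbert space. In the first,
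$f$ is strongly convex and \eqref{alg} converges weakly to a point which is
not a solution. In the second, no weak accumulation point of the proximal
point method is a zero.

Two limits of these results should be stated. The converse uses moving sets
$C_k$, as Assumption \ref{ass} allows, and we do not prove it for $C_k\equiv C$.
Also, among functions which are not uniformly G\^ateaux differentiable, we
characterize those that work for paramonotone operators, but not those that
work for all $D_f$-coercive operators.

\section{Weakly Consistent Legendre Functions}

This section presents the conditions on $f$ and shows that they can be met in
every separable reflexive space.

\subsection{Weak and dual consistency}

\begin{definition}
Sequences $\{x^k\}$ and $\{u^k\}$ in $U$ form a \emph{null pair} if they and
their images under $\nabla f$ are bounded and $D_f(u^k,x^k)\to0$. The function
$f$ is \emph{weakly consistent} if $u^k-x^k\wk0$ for every null pair. It is
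\emph{dually consistent} if $\nabla f(u^k)-\nabla f(x^k)\wk0$ for every null
pair.
\end{definition}

Since $D_f(u,x)=D_{f^*}(\nabla f(x),\nabla f(u))$, the function $f$ is dually
consistent exactly when $f^*$ is weakly consistent.

We call $f$ \emph{regular} if $f$ and $f^*$ are bounded on bounded sets. Then
both are Lipschitz on bounded sets, both gradients are bounded on bounded
sets, and $D_f(y,\cdot)$ is continuous and has bounded sublevel sets. Put
$\Delta_f(m,d)=f(m+d)+f(m-d)-2f(m)$. For every $y\in U$,
\begin{equation}\label{second}
\Delta_f(m,d)=D_f(m+d,y)+D_f(m-d,y)-2D_f(m,y).
\end{equation}
A finite $f$ is \emph{weakly uniformly convex on bounded sets} if
$\Delta_f(m_n,d_n)\to0$, with $\{m_n\}$ and $\{d_n\}$ bounded, implies
$d_n\wk0$. It is \emph{uniformly G\^ateaux differentiable on bounded sets} if,
for each $e\in X$, the quotient $(f(x+te)-f(x))/t$ tends to
$\ip{\nabla f(x)}{e}$ as $t\downarrow0$, uniformly for $x$ in bounded sets.
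These are the analogues of two classical properties of norms
\cite[Chapter II]{DGZ}.

\begin{lemma}\label{cons}
\textup{(a)} If $f$ is uniformly convex on bounded subsets of $U$, then
$\|u^k-x^k\|\to0$ and $f(u^k)-f(x^k)\to0$ for every null pair.

\textup{(b)} A regular $f$ is weakly consistent if and only if it is weakly
uniformly convex on bounded sets.

\textup{(c)} A regular $f$ is dually consistent if and only if it is uniformly
G\^ateaux differentiable on bounded sets.

\textup{(d)} If $U=X$ and $\nabla f$ is weakly sequentially continuous, or if
$\dim X<\infty$, then $f$ is both weakly and dually consistent.
\end{lemma}

\begin{proof}
For a null pair, \eqref{second} with $y=x^k$ gives
\[
\Delta_f\bigl(\tfrac12(u^k+x^k),\tfrac12(u^k-x^k)\bigr)\le D_f(u^k,x^k)\to0 .
\]
This proves the ``if'' part of (b) and the first limit in (a). The second
limit follows from the definition of $D_f$. Taking $y=m$ in \eqref{second}
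gives $D_f(m+d,m)\le\Delta_f(m,d)$, which proves the ``only if'' part of (b).

Let $U=X$, $e\in X$ and $t>0$. The inequality $D_f(u^k+te,x^k)\ge0$ reads
\begin{equation}\label{dir}
t\ip{\nabla f(x^k)}{e}\le f(u^k+te)-f(u^k)+D_f(u^k,x^k).
\end{equation}
Under uniform G\^ateaux differentiability, divide by $t$ and let first
$k\to\infty$ and then $t\downarrow0$. We get
$\limsup_k\ip{\nabla f(x^k)-\nabla f(u^k)}{e}\le0$ for all $e$, which is dual
consistency. Conversely, let $\{x^k\}$ be bounded and $t_k\downarrow0$. Then
$x^k$ and $u^k=x^k+t_ke$ form a null pair, and dual consistency gives
\[
0\le\frac{f(u^k)-f(x^k)}{t_k}-\ip{\nabla f(x^k)}{e}
\le\ip{\nabla f(u^k)-\nabla f(x^k)}{e}\to0 .
\]
This proves (c).

For (d) it suffices to treat null pairs with $x^k\wk x$ and $u^k\wk u$. In the
first case, bound $f(u^k+te)-f(u^k)$ in \eqref{dir} by
$t\ip{\nabla f(u^k+te)}{e}$. Letting $k\to\infty$ and then $t\downarrow0$, we
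obtain $\ip{\nabla f(x)}{e}\le\ip{\nabla f(u)}{e}$ for all $e$. So $x=u$. In
the second case, essential smoothness and the boundedness of the gradients
give $x,u\in U$. Hence $D_f(u,x)=0$, and again $x=u$. In both cases the two
sequences of gradients converge weakly to $\nabla f(x)$.
\end{proof}

\subsection{Existence in separable spaces}

The following construction adapts standard renorming devices
\cite[Chapter II]{DGZ}.

\begin{proposition}\label{exist}
Every separable reflexive space carries a regular Legendre function which is
weakly and dually consistent.
\end{proposition}

\begin{proof}
Choose bounded linear maps $S:\ell^2\to X$ with dense range and
$K:X\to\ell^2$ with trivial kernel, and set
\[
g(x)=\min_{a\in\ell^2}\left\{\tfrac12\|x-Sa\|^2+\tfrac12\|a\|^2\right\},\qquad
f(x)=g(x)+\tfrac12\|Kx\|^2 .
\]
Both functions are convex and lie between positive multiples of $\|x\|^2$.
Hence $f$ and $f^*$ are bounded on bounded sets. Replacing the minimizer $a$
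by $a\pm b$ shows that $\Delta_g(x,Sb)\le\|b\|^2$. So, for $x$ in a bounded
set and small $t>0$,
\[
t^{-1}\Delta_g(x,te)\le t\|b\|^2+2L\|e-Sb\|,
\]
where $L$ is a Lipschitz constant of $g$ on a slightly larger set. As $S$ has
dense range, $g$ and $f$ are uniformly G\^ateaux differentiable on bounded
sets. Moreover, $D_f(u,x)\ge\frac12\|K(u-x)\|^2$. Thus $f$ is strictly convex,
hence Legendre. For a null pair, every weak accumulation point of $u^k-x^k$
lies in $\ker K=\{0\}$.
\end{proof}

\section{Convergence Analysis of the Proximal-Projection Method}

In Sections 3.1 and 3.2 the data are admissible, and we write
\[
\nu^k=\nabla f(u^k)-\nabla f(x^{k+1})\in N_{C_{k+1}\cap\dom A}(x^{k+1}).
\]

\subsection{An averaged form of Opial's Lemma}

We begin with the usual descent estimate (cf.\ \cite{BBC03,BK}).

\begin{lemma}\label{descent}
Let $z$ be a solution of Problem \ref{prob}. Then $\{D_f(z,x^k)\}$ is
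nonincreasing, $\{\nabla f(x^k)\}$ and $\{\nabla f(u^k)\}$ are bounded, and
the four nonnegative sequences
\[
D_f(u^k,x^k),\qquad \ip{\zeta^k}{u^k-z},\qquad D_f(x^{k+1},u^k),\qquad
\ip{\nu^k}{x^{k+1}-z}
\]
are summable.
\end{lemma}

\begin{proof}
The second is nonnegative because $(z,0)$ and $(u^k,\zeta^k)$ belong to $G$.
The fourth is nonnegative because $z\in C_{k+1}\cap\dom A$. By \eqref{three},
the first two add up to $D_f(z,x^k)-D_f(z,u^k)$ and the last two to
$D_f(z,u^k)-D_f(z,x^{k+1})$. Finally,
$D_f(z,x)=f(z)+f^*(\nabla f(x))-\ip{\nabla f(x)}{z}$, and
$f^*-\ip{\cdot}{z}$ is coercive since $z\in U$ \cite[Fact 3.1]{BBC01}.
\end{proof}

We say that a run of \eqref{alg} is \emph{bounded} if $\{x^k\}$ and $\{u^k\}$
are bounded. By Lemma \ref{descent}, all runs are bounded when $\nabla f^*$ is
bounded on bounded subsets of its domain, for instance when $f$ is
supercoercive.

Under weak consistency alone the residuals $\zeta^k$ need not tend to zero,
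even weakly. We therefore average them over long blocks, along which the
iterates have a common weak limit. The idea of combining averages with weak
asymptotic regularity goes back to nonlinear ergodic theory; see Bruck
\cite{Bruck}.

\begin{lemma}\label{avg}
Let $f$ be weakly consistent, let $\bar x$ be a weak accumulation point of
$\{x^k\}$ in a bounded run, and let $z$ be a solution. Then the closed convex
hull of the weak accumulation points of $\{\zeta^k\}$ contains a vector
$\bar\zeta$ such that, for every monotone set $G'\supseteq G$,
\begin{align}
\ip{\eta}{\bar x-v}&\le\ip{\bar\zeta}{z-v}, &&(v,\eta)\in G',\label{av1}\\
0&\le\ip{\bar\zeta}{c-z}, &&c\in C\cap\dom A.\label{av2}
\end{align}
\end{lemma}

\begin{proof}
Let $x^{k_j}\wk\bar x$. By Lemma \ref{descent} and weak consistency,
$u^k-x^k\wk0$ and $x^{k+1}-u^k\wk0$. Hence $u^{k_j+i}\wk\bar x$ as
$j\to\infty$, for each fixed $i\ge0$. After a diagonal extraction we may
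assume that $\zeta^{k_j+i}\wk\zeta_i$ and $\nu^{k_j+i}\wk\nu_i$ for each $i$.
For $(v,\eta)\in G'$ and $c\in C\cap\dom A$ we have
\begin{equation}\label{mono}
\ip{\eta}{u^k-v}\le\ip{\zeta^k}{u^k-z}+\ip{\zeta^k}{z-v}
\end{equation}
and $\ip{\nu^k}{c-z}\le\ip{\nu^k}{x^{k+1}-z}$. In the limit, Lemma
\ref{descent} gives
\[
\ip{\eta}{\bar x-v}\le\ip{\zeta_i}{z-v},\qquad \ip{\nu_i}{c-z}\le0 .
\]
Since $\zeta^k+\nu^k=\nabla f(x^k)-\nabla f(x^{k+1})$, we also have
\[
\Bigl\|\sum_{i<N}(\zeta_i+\nu_i)\Bigr\|\le2\sup_k\|\nabla f(x^k)\|
\quad\text{for all }N.
\]
Let $\bar\zeta$ be a weak accumulation point of $N^{-1}\sum_{i<N}\zeta_i$.
Along the same subsequence, $N^{-1}\sum_{i<N}\nu_i\wk-\bar\zeta$. Averaging
the two limit inequalities gives \eqref{av1} and \eqref{av2}.
\end{proof}

\subsection{The convergence theorem}

A monotone operator $B$ is \emph{paramonotone} if $\xi\in Bx$, $\eta\in By$
and $\ip{\xi-\eta}{x-y}=0$ imply $\eta\in Bx$. Subdifferentials of convex
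functions have this property \cite{Iusem}.

\begin{theorem}\label{main}
Suppose that $f$ is weakly consistent, that the data are admissible, and that
at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $f$ is dually consistent;
\item[(b)] $A=A[B]$, where $B$ is maximal monotone and paramonotone;
\item[(c)] some solution is an interior point of $C\cap\dom A$;
\item[(d)] $A^f$ is $D_f$-nonexpansive, and $f(u^k)-f(x^k)\to0$ for every null
pair.
\end{itemize}
Let $\{x^k\}$ come from a bounded run of \eqref{alg} and have its weak
accumulation points in $\dom A$. Then:
\begin{itemize}
\item[(i)] every weak accumulation point of $\{x^k\}$ solves Problem
\ref{prob};
\item[(ii)] if the solution is unique, or $\nabla f$ is weakly sequentially
continuous, then $\{x^k\}$ converges weakly to a solution;
\item[(iii)] if $\dim X<\infty$, then $\{x^k\}$ converges in norm to a
solution.
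\end{itemize}
\end{theorem}

\begin{proof}
Let $x^{k_j}\wk\bar x$. By (A1) and (A2), $\bar x\in C\cap\dom A\subseteq U$.
Fix a solution $z$, an interior one in case (c), and take $\bar\zeta$ from
Lemma \ref{avg}.

In case (a) we have $\zeta^k\wk0$, so $\bar\zeta=0$. In case (c), $\bar\zeta=0$
by \eqref{av2}. In both cases choose $\eta\in A\bar x$ and put
$v=\nabla f^*(\nabla f(\bar x)-\eta)$. Then $(v,\eta)\in G$, and \eqref{av1}
becomes $\ip{\nabla f(\bar x)-\nabla f(v)}{\bar x-v}\le0$. Hence $v=\bar x$
and $\eta=0$.

In case (b), use \eqref{av1} with $G'=\Graph B$ and \eqref{av2} with
$c=\bar x$. This gives
\[
\ip{\bar\zeta-\eta}{\bar x-v}\ge\ip{\bar\zeta}{\bar x-z}\ge0,\qquad
(v,\eta)\in\Graph B .
\]
By maximality, $\bar\zeta\in B\bar x$. The choice $(v,\eta)=(\bar x,\bar\zeta)$
now shows that $\ip{\bar\zeta}{\bar x-z}=0$. Since $0\in Bz$, paramonotonicity
gives $0\in B\bar x$, that is, $0\in A\bar x$.

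In case (d) we follow \cite[Proposition 4.1]{BK}. There is $v\in A^f\bar x$
with $D_f(u^k,v)\le D_f(x^k,\bar x)$ for all $k$. As $x^{k_j}$ and $u^{k_j}$
both tend weakly to $\bar x$ and $f(u^k)-f(x^k)\to0$, the difference
$D_f(u^{k_j},v)-D_f(x^{k_j},\bar x)$ tends to $D_f(\bar x,v)$. Hence $v=\bar x$
and $0\in A\bar x$. This proves (i).

If $x'$ and $x''$ are weak accumulation points, they are solutions, so
$D_f(x',x^k)-D_f(x'',x^k)$ converges. Therefore $\ip{\nabla f(x^k)}{x'-x''}$
converges. If $\nabla f$ is weakly sequentially continuous, this yields
$\ip{\nabla f(x')-\nabla f(x'')}{x'-x''}=0$, so $x'=x''$. Statements (ii) and
(iii) follow.
\end{proof}

\begin{remark}
The requirement that the weak accumulation points lie in $\dom A$ is necessary
for (i). It is automatic if $C\subseteq\dom A$, if $\dom A$ is closed and
convex, or if $C_k=C$ for all $k$.

Under the hypotheses of \cite[Theorem 4.1]{BK}, the proof given there shows
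that the runs are bounded and that this requirement is met. By Lemma
\ref{cons}(a), $f$ is then weakly consistent, ($\alpha$) implies (a), and
($\beta$) implies (d). So Theorem \ref{main} covers both cases of that theorem.
\end{remark}

\subsection{Consequences}

The first corollary follows from Proposition \ref{exist} and the second from
Lemma \ref{cons}(d), both through Theorem \ref{main}(a).

\begin{corollary}
Every separable reflexive space carries a Legendre function $f$ such that, for
all admissible data with $C\subseteq\dom A$, the sequences generated by
\eqref{alg} are bounded and all their weak accumulation points are solutions.
\end{corollary}

\begin{corollary}\label{wsc}
Let $f$ be finite and supercoercive, with weakly sequentially continuous
gradient. For all admissible data with $C\subseteq\dom A$, the method
\eqref{alg} converges weakly to a solution.
\end{corollary}

\begin{example}
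Let $X$ be the $\ell^2$-sum of the spaces $(\R^n,\|\cdot\|_{1+1/n})$, $n\ge1$,
and let $f=\frac12\|\cdot\|^2$. The gradient acts continuously on each block
and preserves norms, so it is weakly sequentially continuous. Corollary
\ref{wsc} applies. The blocks are uniformly isomorphic to the spaces
$(\R^n,\|\cdot\|_1)$, so $X$ is not superreflexive, and \cite[Theorem 4.1]{BK}
does not apply on $X$ with any Legendre function.
\end{example}

In the absence of the projection step, one kind of consistency is enough.

\begin{theorem}\label{ppa}
Let $B$ be maximal monotone with a zero $z\in U$, let $\lambda_k\ge\lambda>0$,
and let $\{x^k\}\subseteq U$ be a bounded sequence with
$\nabla f(x^k)-\nabla f(x^{k+1})\in\lambda_kBx^{k+1}$. If $f$ is weakly
consistent or dually consistent, then every weak accumulation point of
$\{x^k\}$ is a zero of $B$.
\end{theorem}

\begin{proof}
Put $\zeta^k=\nabla f(x^k)-\nabla f(x^{k+1})$. As in Lemma \ref{descent}, the
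gradients are bounded, and $D_f(x^{k+1},x^k)$ and $\ip{\zeta^k}{x^{k+1}-z}$
are nonnegative and summable. For $(v,\eta)\in\Graph B$,
\begin{equation}\label{ppaineq}
\lambda_k\ip{\eta}{x^{k+1}-v}\le\ip{\zeta^k}{x^{k+1}-z}+\ip{\zeta^k}{z-v}.
\end{equation}
Let $x^{k_j}\wk\bar x$. By maximality, it suffices to exclude the case
$\ip{\eta}{\bar x-v}=2c>0$.

If $f$ is dually consistent, the right-hand side of \eqref{ppaineq} tends to
$0$, while the left-hand side exceeds $\lambda c$ for $k=k_j-1$ and large $j$.
This is impossible.

Let $f$ be weakly consistent. The last term of \eqref{ppaineq} telescopes, so
the sums of the right-hand side over blocks of consecutive indices have a
common bound $M$. Given $N$, we have $x^{k_j+i}\wk\bar x$ for $1\le i\le N$.
Summing \eqref{ppaineq} over $k_j\le k<k_j+N$ with $j$ large, we get
$N\lambda c\le M$. This fails for large $N$.
\end{proof}

\section{Necessity of Weak Uniform Convexity}

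Throughout this section $f$ is regular, so that all runs are bounded.

\subsection{Asymptotically flat segments}

\begin{lemma}\label{flat}
If $f$ is not weakly consistent, there are $h\in X^*$, $\beta>0$ and sequences
$m_n\wk z$, $d_n\wk e$ in $X$ such that $D_f(z,m_n)\to\beta$ and
\begin{equation}\label{sys}
\ip{h}{m_n-z}=0,\qquad\ip{h}{d_n}=1,\qquad\delta_n:=\Delta_f(m_n,d_n)\to0 .
\end{equation}
Moreover, for all $y\in X$ and $\theta\in(0,1]$,
\begin{equation}\label{harnack}
(1-\theta)D_f(m_n,y)-\theta\delta_n\le D_f(m_n+\theta d_n,y)
\le(1+\theta)D_f(m_n,y)+\theta\delta_n .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(t)=D_f(m_n+td_n,y)$ is convex and nonnegative. By
\eqref{second}, $\psi(\pm1)\le2\psi(0)+\delta_n$. So \eqref{harnack} follows
from
\[
\psi(0)+\theta(\psi(0)-\psi(-1))\le\psi(\theta)\le(1-\theta)\psi(0)+\theta\psi(1).
\]

Lemma \ref{cons}(b) provides $m_n\wk z$ and $d_n\wk e\ne0$ with
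$\delta_n\to0$. Choose $h$ with $\ip{h}{e}=1$. Adding to $m_n$ and $d_n$
multiples of $e$ which tend to zero, we achieve \eqref{sys}, because $f$ is
Lipschitz on bounded sets. Along a subsequence, $D_f(z,m_n)\to\beta\ge0$.

Suppose that $\beta=0$. Put $b_n=m_n+d_n$ and
\[
m_n'=\tfrac12(b_n+z),\quad d_n'=\tfrac12(b_n-z),\quad z'=z+\tfrac12e,\quad
e'=\tfrac12e,\quad h'=2h .
\]
By \eqref{second}, $\delta_n':=\Delta_f(m_n',d_n')$ is at most
$D_f(z,m_n)+D_f(b_n,m_n)\le D_f(z,m_n)+\delta_n$. So the primed system also
satisfies \eqref{sys}. Again by \eqref{second}, and by strict convexity,
\[
0<f(z)+f(z')-2f\bigl(\tfrac12(z+z')\bigr)\le D_f(z,m_n')+D_f(z',m_n')
\le\delta_n'+D_f(z',m_n').
\]
Hence a subsequence of the primed system has $\beta>0$.
\end{proof}

\subsection{The converse theorem}

We say that $f$ is \emph{reliable} for a class of admissible data if, for all
data in the class with $C\subseteq\dom A$, every weak accumulation point of
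every sequence $\{x^k\}$ generated by \eqref{alg} is a solution.

\begin{theorem}\label{converse}
For a regular Legendre function $f$ the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is weakly uniformly convex on bounded sets;
\item[(ii)] $f$ is reliable for the data with $A=A[B]$, where $B$ is maximal
monotone and paramonotone;
\item[(iii)] $f$ is reliable for the data with $A=A[N_H]$, where $H$ is a
closed hyperplane and $C$ and all $C_k$ have dimension at most two.
\end{itemize}
If $f$ is uniformly G\^ateaux differentiable on bounded sets, they are also
equivalent to:
\begin{itemize}
\item[(iv)] $f$ is reliable for all admissible data.
\end{itemize}
\end{theorem}

The counterexample behind (iii)$\Rightarrow$(i) visits infinitely many of the
segments of Lemma \ref{flat}. It travels between them by projections onto
slowly turning lines, a device familiar from Hundal's example \cite{Hundal}.
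The main difficulty is to keep the total decrease of $D_f(z,x^k)$ small.

\begin{proof}
By Lemma \ref{cons} and Theorem \ref{main}, (i) implies (ii), and it implies
(iv) under the smoothness assumption. Each of (ii) and (iv) implies (iii).
Assume now that (iii) holds and (i) fails.

Take the objects of Lemma \ref{flat} and translate so that $z=0$. Put
$V=D_f(0,\cdot)$, $H=\ker h$ and $A=A[N_H]$. Then $\dom A=X$, the zero set of
$A$ is $H$, and $u^k=\proj_Hx^k$ in \eqref{alg}. A \emph{step with the set}
$E$ will mean the map $x\mapsto\proj_E\proj_Hx$. All sets used will be cones
with vertex $0$, so no step increases $V$. For $w\in H\setminus\{0\}$ let
\[
K(w)=\R_+e+\R w,\qquad \Pi_w=\proj_{\R w}.
\]

\smallskip
\emph{Claim 1: The map $\Pi_w$ is continuous, and repeated steps with $K(w)$,
started at any $x$, converge in norm to $\Pi_wx$.}
\smallskip

We have $\Pi_wx=\tau w$, where $\tau$ solves
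$\ip{\nabla f(\tau w)}{w}=\ip{\nabla f(x)}{w}$. The left-hand side is
continuous and strictly increasing in $\tau$, and the right-hand side is
continuous in $x$. So $\Pi_w$ is continuous. The sets $H$ and $K(w)$ are
invariant under translation by $\R w$, so the steps leave
$\ip{\nabla f(\cdot)}{w}$ unchanged. After the first step, the iterates form a
bounded sequence in the half-plane $K(w)$. By (iii), applied with
$C=C_k=K(w)$, their accumulation points lie in $K(w)\cap H=\R w$. Each of them
therefore equals $\Pi_wx$. This proves Claim 1.

Choose $0<r<R$ such that $V(x)\le\beta+1$ implies $\|x\|\le R$, and
$V(x)\ge\beta/2$ implies $\|x\|\ge r$. Dropping finitely many terms, we may
assume that $r\le\|m_n\|\le R$ for all $n$. Fix $\theta\in(0,\frac13]$ so
small that
\[
\rho:=\kappa\Bigl(1-\frac rR\Bigr)<1,\qquad\text{where }
\kappa=\frac{1+\theta}{1-\theta},
\]
and put $J_n=\R_+e+\R_+(m_n+\theta d_n)$. Since
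$\ip{h}{se+t(m_n+\theta d_n)}=s+t\theta$, there is $L>0$ with
\begin{equation}\label{cone}
\|y\|\le L\ip{h}{y},\qquad y\in J_n,\ n\ge1 .
\end{equation}
Call a pair $(x,n)$ \emph{good} if $V(x)\le\beta+1$ and $V(\Pi_{m_n}x)>\beta$.

\smallskip
\emph{Claim 2: Let $(x,n)$ be good and $q=\Pi_{m_n}x$. There are $n'>n$ and
finitely many steps leading from $x$ to a point $y$ such that $(y,n')$ is
good. The last step uses $J_{n'}$. The others use sets $K(w)$ with
$w\in[q,m_{n'}]$ and $\|w\|\ge r/6$.}
\smallskip

Write $V(q)=\beta+2\varepsilon$ and note that $r\le\|q\|\le R$. Let
$\phi\in X^*$ have norm one and satisfy $\ip{\phi}{q}=\|q\|$. Choose $n'>n$ so
large that $m=m_{n'}$ and $\delta=\delta_{n'}$ satisfy
\begin{equation}\label{choice}
|\ip{\phi}{m}|\le r/4,\qquad |V(m)-\beta|+\delta<(1-\rho)\varepsilon .
\end{equation}
For $w=(1-t)q+tm$ with $0\le t\le1$, we have $\|w\|\ge r/6$, because
\[
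3\|w\|\ge2\ip{\phi}{w}+t\|m\|-(1-t)\|q\|\ge(1-t)\|q\|+t\|m\|-r/2\ge r/2 .
\]

We first turn the line $\R q$ into $\R m$. For an integer $N$ put
\[
w_i=q+\tfrac iN(m-q),\qquad p_0=q,\qquad p_{i+1}=\Pi_{w_{i+1}}p_i
\quad(0\le i<N).
\]
Write $p_i=\tau_iw_i$ and $\tilde p_i=\tau_iw_{i+1}$. Since
$V(p_i)\le\beta+1$, we have $|\tau_i|\le6R/r$, and so
$\|\tilde p_i-p_i\|\le12R^2/(rN)$. The restriction of $f$ to the span of $q$
and $m$ is continuously differentiable. Hence
$\max_iD_f(\tilde p_i,p_i)=o(1/N)$, and we can fix $N$ with
$\sum_iD_f(\tilde p_i,p_i)<\varepsilon$. By \eqref{pyth},
\[
V(p_i)-V(p_{i+1})=D_f(p_{i+1},p_i)\le D_f(\tilde p_i,p_i),
\]
so $V(p_i)>\beta+\varepsilon$ for all $i$. All $\tau_i$ are positive. Indeed,
$\tau_0=1$, and $\tau_i>0\ge\tau_{i+1}$ would put $0$ on the segment
$[p_{i+1},\tilde p_i]$; convexity of $D_f(\cdot,p_i)$ would then give
$V(p_i)\le D_f(\tilde p_i,p_i)<\varepsilon$.

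Thus $p:=p_N=\tau m$ with $\tau>0$, and $V(p)>\beta+\varepsilon>V(m)$. By
\eqref{three}, $t\mapsto V(tm)$ is nondecreasing for $t\ge0$. So
$1<\tau\le R/r$. Again by \eqref{three},
\[
V(p)-V(m)=D_f(m,p)+\frac{D_f(m,p)+D_f(p,m)}{\tau-1}\ge\frac{\tau}{\tau-1}D_f(m,p).
\]
Hence $\kappa D_f(m,p)\le\rho(V(p)-V(m))$, and \eqref{choice} yields
\[
V(p)-\kappa D_f(m,p)-\delta\ge(1-\rho)V(p)+\rho V(m)-\delta>\beta .
\]
By Claim 1 and induction on $i$, each $p_i$ is a norm limit of points reached
from $x$ by finitely many steps with the sets $K(w_0),\dots,K(w_i)$. By
continuity, we can therefore reach a point $x'$ with
\begin{equation}\label{margin}
V(x')-\kappa D_f(m,x')-\delta>\beta .
\end{equation}

Now make the last step: $u=\proj_Hx'$ and $y=\proj_{J_{n'}}u$. The point
$m'=m+\theta d_{n'}$ belongs to $J_{n'}$. By \eqref{harnack} and \eqref{pyth},
\begin{align*}
(1-\theta)\bigl(D_f(y,u)+D_f(m,y)\bigr)&\le D_f(y,u)+D_f(m',y)+\theta\delta\\
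&\le D_f(m',u)+\theta\delta\le(1+\theta)D_f(m,u)+2\theta\delta .
\end{align*}
We use this together with $2\theta\le1-\theta$, the inequality
$D_f(\Pi_my,y)\le D_f(m,y)$, and the equality case of \eqref{pyth}, to get
\begin{align*}
V(x')-V(\Pi_my)&=D_f(u,x')+D_f(y,u)+D_f(\Pi_my,y)\\
&\le D_f(u,x')+\kappa D_f(m,u)+\delta\le\kappa D_f(m,x')+\delta .
\end{align*}
By \eqref{margin}, $V(\Pi_my)>\beta$. This proves Claim 2.

To finish, choose $x^0\in\R m_1$ with $V(x^0)=\beta+1$, and put $C_0=K(m_1)$.
The pair $(x^0,1)$ is good. Repeated use of Claim 2 produces sets $C_k$ and a
run $\{x^k\}$ of \eqref{alg}. We check (A1) for $C=\R_+e$, which lies in every
$C_k$.

The vectors $w$ used in the successive stages have norm at least $r/6$. They
tend weakly to $0$, because $m_n\wk0$ and each $q$ is a multiple of $m_n$ by a
factor of modulus at most $R/r$. If points $s_je+t_jw^j\in K(w^j)$ converge
weakly along such vectors $w^j$, then applying $h$ shows that $\{s_j\}$
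converges. So $\{t_j\}$ is bounded, and the limit lies in $C$. If points
$s_je+t_j(m_{n_j}+\theta d_{n_j})\in J_{n_j}$ converge weakly and
$n_j\to\infty$, then $s_j+\theta t_j$ converges. So both coefficients are
bounded, and the limit again lies in $C$.

The data are therefore admissible, with solution $0$. The last point $y$ of
each stage has $V(y)>\beta$, so $\|y\|\ge r$, and $\ip{h}{y}\ge r/L$ by
\eqref{cone}. Hence $\{x^k\}$ has a weak accumulation point outside $H$. This
contradicts (iii).
\end{proof}

\subsection{The exact range of Opial's Lemma}

For the one-step principle that underlies the proofs in \cite{BK,KT,RS}, both
conditions are necessary.

\begin{proposition}\label{opial}
A regular $f$ is weakly and dually consistent if and only if it has the
following property: whenever $B$ is maximal monotone, $0\in Bz$,
$\zeta^n=\nabla f(x^n)-\nabla f(u^n)\in Bu^n$, $x^n\wk x$ and
$D_f(z,x^n)-D_f(z,u^n)\to0$, one has $0\in Bx$.
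\end{proposition}

\begin{proof}
For such sequences, \eqref{three} shows that $x^n$ and $u^n$ form a null pair
and that $\ip{\zeta^n}{u^n-z}\to0$. If $f$ is weakly and dually consistent,
then $u^n\wk x$ and $\zeta^n\wk0$. So \eqref{mono} and maximality give
$0\in Bx$.

If $f$ is not weakly consistent, use Lemma \ref{flat} with $H=z+\ker h$,
$B=N_H$, $x^n=m_n+\frac12d_n$ and $u^n=\proj_Hx^n$. By \eqref{pyth} and
\eqref{harnack},
\[
D_f(z,x^n)-D_f(z,u^n)=D_f(u^n,x^n)\le D_f(m_n,x^n)\le\delta_n\to0,
\]
while $x^n\wk z+\frac12e\notin H$.

Finally, let $f$ be weakly but not dually consistent; then $\dim X=\infty$.
Lemma \ref{cons}(b), applied to $f^*$, gives $\mu_n\wk\mu$ and
$\omega_n\wk\omega\ne0$ with $\Delta_{f^*}(\mu_n,\omega_n)\to0$. Put
$u^n=\nabla f^*(\mu_n)$. By \eqref{second},
\begin{equation}\label{young}
f^*(\mu_n\pm\omega_n)+f(u^n)-\ip{\mu_n\pm\omega_n}{u^n}
=D_{f^*}(\mu_n\pm\omega_n,\mu_n)\to0 .
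\end{equation}
Passing to a subsequence, and changing the sign of $\omega_n$ if necessary, we
may assume that $u^n\wk x$ and $\ip{\omega_n}{u^n-x}\to\gamma\ge0$. No
subsequence of $\{u^n\}$ converges in norm, since \eqref{young} would then
give $\mu\pm\omega=\nabla f(x)$.

Choose $z\ne x$ with $\ip{\omega}{z-x}=\gamma$. For large $n$, the vectors
$u^n-x$ stay at a distance bounded below from the line $\R(z-x)$. So there are
bounded $\phi_n\in X^*$ with $\ip{\phi_n}{z-x}=0$ and $\ip{\phi_n}{u^n-x}=1$.
Hence, for suitable $\varepsilon_n\to0$, the vectors
$\zeta^n=\omega_n+\varepsilon_n\phi_n$ satisfy
\[
\ip{\zeta^n-\omega}{u^n-x}>0,\qquad 0<\ip{\zeta^n}{u^n-z}\to0 .
\]
Choose $e\notin\R(z-x)$ with $\ip{\omega}{e}=1$, and $\eta\in X^*$ with
$\ip{\eta}{e}=0$ and $\ip{\eta}{x-z}=\frac12$. Put $v=z-e$. Then
\begin{gather*}
\lim_{l\to\infty}\ip{\zeta^n-\zeta^l}{u^n-u^l}=\ip{\zeta^n-\omega}{u^n-x}+\gamma>0,\\
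\lim_{n\to\infty}\ip{\zeta^n-\eta}{u^n-v}=\tfrac12,\qquad\ip{\eta}{v-z}=0 .
\end{gather*}
So, after a further extraction, the pairs $(u^n,\zeta^n)$, $(z,0)$ and
$(v,\eta)$ form a monotone set. Let $B$ be a maximal monotone extension of it.
Since $\ip{\eta}{v-x}=-\frac12$, we have $0\notin Bx$.

On the other hand, the points $x^n=\nabla f^*(\mu_n+\zeta^n)$ satisfy
$D_f(u^n,x^n)\to0$, by \eqref{young} and $\|\zeta^n-\omega_n\|\to0$. Thus
$x^n\wk x$ by weak consistency, and $D_f(z,x^n)-D_f(z,u^n)\to0$ by
\eqref{three}. The property fails.
\end{proof}

\section{Two Examples in Hilbert Space}

We show that conditions (a)--(d) cannot all be removed from Theorem
\ref{main}, and that Theorem \ref{ppa} is false for general Legendre functions.

\subsection{Interpolation along a proximal sequence}

G\"uler \cite{Guler} proved that there are a proper lower semicontinuous
convex function $g$ on $\ell^2$ and a sequence $\{w^k\}_{k\ge0}$ with
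$w^k-w^{k+1}\in\partial g(w^{k+1})$ which converges weakly, but not in norm,
to a minimizer $\bar w$ of $g$. Since $\|w^k-\bar w\|$ is nonincreasing, no
subsequence converges in norm. So the $w^k$ are distinct and form a closed
discrete set $W$.

\begin{lemma}\label{interp}
There are numbers $c_k>0$ with the following property. Whenever $|v_k|\le c_k$
for all $k$, there is a bounded $C^1$ function $\pi$ on $\ell^2$ with
$\frac18$-Lipschitz gradient such that $\pi(w^k)=v_k$ and $\nabla\pi(w^k)=0$.
If all $v_k$ are positive, then $\pi$ is positive everywhere.
\end{lemma}

\begin{proof}
The function $b_{a,r}(w)=(1-\|w-a\|^2/r^2)_+^2$ is bounded and has a bounded
Lipschitz gradient. The gradient vanishes at $a$ and outside the open ball of
center $a$ and radius $r$. Let $r_k$ be the distance from $w^k$ to
$W\setminus\{w^k\}$. Write $\ell^2\setminus W$ as a countable union of open
balls with centers $a_j$ and radii $s_j$. Then
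$\pi=\sum_kv_kb_{w^k,r_k}+\sum_j\gamma_jb_{a_j,s_j}$ has the required
properties if the positive numbers $c_k$ and $\gamma_j$ are small enough.
\end{proof}

\subsection{The examples}

In both examples $X=\R^2\times\ell^2$, with its Hilbert norm.

\begin{example}
\emph{A strongly convex $C^1$ function $f$ for which \eqref{alg}, with a fixed
constraint set, converges weakly to a point which is not a solution.}

Let $\pi>0$ be given by Lemma \ref{interp} for the values
$\varepsilon_k=\min\{c_k,2^{-k-1}\}$, and put
\[
f(s,t,w)=\tfrac12(s^2+t^2+\|w\|^2)+2\sqrt{t^2+\pi(w)^2}.
\]
The last term is the supremum of $at+b\pi(w)$ over $a^2+b^2\le4$. Each of
these functions becomes convex when $\frac18\|w\|^2$ is added. So $f$ is a
strongly convex, regular, $C^1$ Legendre function. Let
\[
B(s,t,w)=\{(t,-s)\}\times\partial g(w),\qquad A=A[B],\qquad C=C_k=\{t=0\}.
\]
The operator $B$ is maximal monotone and $\nabla f$ is continuous and strongly
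monotone, so $\dom A=X$. The data are admissible, with solution $(0,0,\bar w)$.

We have $\nabla f(s,t,w^k)=(s,\,t+2t(t^2+\varepsilon_k^2)^{-1/2},\,w^k)$.
Hence, if $x^k=(s_k,0,w^k)$, then $u^k=(s_k-t_k,t_k,w^{k+1})$ and
$x^{k+1}=(s_k-t_k,0,w^{k+1})$, where $t_k$ solves
\[
2t_k+2t_k(t_k^2+\varepsilon_{k+1}^2)^{-1/2}=s_k .
\]
For $0<s_k\le1$ this equation gives $0<t_k<\varepsilon_{k+1}$. Starting from
$s_0=1$, we obtain $s_k\downarrow\bar s\ge\frac12$. Thus
$x^k\wk(\bar s,0,\bar w)$, which is not a zero of $A$.
\end{example}

\begin{example}
\emph{A regular $C^1$ Legendre function for which no weak accumulation point
of a proximal point sequence is a zero.}

Let $R(s,t)=(-t,s)$ and $B(a,w)=\{-2Ra\}\times\partial g(w)$. This operator is
maximal monotone and $(0,\bar w)$ is a zero. Choose $\rho_k\uparrow1$ so fast
that $N_k=\rho_k(1-\rho_k^2)^{-1/2}\ge1$ and $N_k^{-1}+1-\rho_{k-1}\le c_k$ for
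$k\ge1$. Put
\[
\xi^k=\rho_kR^k(1,1),\qquad
a^k=\tfrac12R^k(\rho_{k-1}+\rho_k,\ \rho_{k-1}-\rho_k).
\]
Then $\xi^{k-1}-\xi^k=-2Ra^k$.

We use Lemma \ref{interp} to build functions $\sigma_1,\sigma_2$ and positive
functions $\pi_1,\pi_2$, with the following values at $w^k$, $k\ge1$. For the
coordinate $i$ with $|a_i^k|=\frac12(\rho_{k-1}+\rho_k)$, in which $a_i^k$ and
$\xi_i^k$ have the same sign, take $\sigma_i(w^k)=0$ and
$\pi_i(w^k)=|a_i^k|/N_k$. For the other coordinate take
$\sigma_i(w^k)=a_i^k-N_k^{-1}\sign\xi_i^k$ and $\pi_i(w^k)=N_k^{-2}$. All these
values have modulus at most $c_k$, and in both cases
\begin{equation}\label{match}
a_i^k-\sigma_i(w^k)=N_k\pi_i(w^k)\sign\xi_i^k .
\end{equation}
Define
\[
f(a,w)=\sum_{i=1}^2\sqrt{(a_i-\sigma_i(w))^2+\pi_i(w)^2}+(|a|-2)_+^2
+\tfrac12\|w\|^2 .
\]
As in the previous example, each square root becomes convex when
$\frac18\|w\|^2$ is added. So $f-\frac14\|w\|^2$ is convex. Also, $f$ is
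strictly convex in $a$, because $\pi_i>0$. Thus $f$ is strictly convex. It is
$C^1$, bounded on bounded sets and supercoercive, hence a regular Legendre
function.

By \eqref{match}, the points $x^k=(a^k,w^k)$ satisfy
$\nabla f(x^k)=(\xi^k,w^k)$. Therefore $x^{k+1}=B_fx^k$ for $k\ge1$. The weak
accumulation points of $\{x^k\}$ are the four points $(R^j(1,0),\bar w)$,
$0\le j\le3$, and none of them is a zero of $B$.
\end{example}

\end{document}
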